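\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Compression of Locally Private Schemes\\ without Public Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With public randomness, the messages of any locally differentially private (LDP) scheme in the high privacy regime can be shortened to one bit. Without it, one-bit schemes were known only for particular tasks. We prove a general compression theorem for i.i.d.\ data that uses no public randomness. Let $\eps\le1$ and $n\eps^2\ge1$. Every private-coin $\eps$-LDP scheme with $n$ users on a domain of size $k$ can be replaced by an $\ell$-bit private-coin $\eps$-LDP scheme with $O(n+2^{-\ell}n\eps^2\log(2+k/(n\eps^2)))$ users. Up to a constant factor, the new scheme matches the risk of every estimator at every distribution, for a class of losses that includes testing error, $\ell_1$, $\ell_2$ and Hellinger loss. Thus $O(n)$ users suffice with one bit whenever $n\ge k$, and with $\log\log k+O(1)$ bits always. For hypothesis testing we determine the worst-case cost of compression up to constants in all parameters:
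\[
\Theta\Big(n+\frac{n\eps^2}{2^\ell}\min\Big\{n\eps^2,\ \log\Big(2+\frac{k}{n\eps^2}\Big)\Big\}\Big)\quad\text{users.}
\]
For $\eps>1$ we give a bound for testing that is tight up to logarithmic factors on large domains.
\end{abstract}

\section{Introduction}

In local differential privacy~\cite{Warner,KLNRS}, each user randomizes her own data, so that nobody has to trust the collector. The most accurate randomizers often produce long reports, although a private report carries little information about its input. It is natural to try to compress them.

Bassily and Smith~\cite{BS} showed that one bit per user is enough for any scheme, provided that the users share randomness with the collector. Shared randomness has to be distributed, and Acharya and Sun~\cite{AS} asked whether it can be dispensed with. They found two different answers. A distribution can be learned optimally from one-bit private-coin messages, whereas heavy hitter estimation on a worst-case dataset needs $\Omega(\min\{\log n,\log k\})$ bits. Their one-bit scheme is tailored to its task, as are those that followed it. This paper answers their question for all testing problems on i.i.d.\ data, and for a broad class of estimation problems.

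\subsection{Notations and Set-up}

Let $\Delta_k$ be the set of distributions on $[k]$, where $k\ge2$. Each user holds an independent sample from an unknown $p\in\Delta_k$. A \emph{channel} $W$ is a stochastic matrix with rows indexed by $[k]$ and finitely many columns, none of them zero. A \emph{private-coin scheme} is a fixed list of channels $\bW=(W_1,\dots,W_n)$. User $i$ passes her sample through $W_i$ and sends the result, whose law is $pW_i$, to a referee. The scheme is \emph{symmetric} if all channels are equal, and $W^t$ denotes $t$ users with channel $W$. All schemes are private-coin unless stated otherwise. Logarithms written $\log$ are binary, and implied constants are absolute. There are two constraints.

\smallskip\noindent\textbf{1. Privacy.} A scheme is $\eps$-LDP if $W_i(x,y)\le e^\eps W_i(x',y)$ for all $i,x,x',y$. We write
\[
m:=n\eps^2,\qquad \tau:=\frac{e^\eps-1}{e^\eps+1}.
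\]
Except in Theorem~\ref{thm:lower} and Section~\ref{sec:large}, we assume $\eps\le1$ and $m\ge1$. Then $\tau\ge\eps/3$.

\smallskip\noindent\textbf{2. Communication.} A scheme is $\ell$-bit, for an integer $\ell\ge1$, if each channel has at most $2^\ell$ outputs.

\smallskip We consider two kinds of tasks.

\smallskip\noindent\textbf{1. Estimation.} We are given any model $\mathcal P\subseteq\Delta_k$, any target $\phi:\mathcal P\to\mathcal A$, and a loss $L$ on $\mathcal A\times\mathcal A$. An estimator $\hat\phi$ is a randomized map from the messages to a finite subset of $\mathcal A$. Its risk at $p$ is $\E_pL(\hat\phi,\phi(p))$. The loss has \emph{negative type} if $L(a,a')=\|\Psi(a)-\Psi(a')\|^2$ for some map $\Psi$ into a Hilbert space. Examples are the $0$--$1$ loss, the $\ell_q$ distance and its $q$th power for $1\le q\le2$, and the Hellinger distance and its square~\cite{Schoenberg}.

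\smallskip\noindent\textbf{2. Testing.} We are given any two disjoint sets $\mathcal P_0,\mathcal P_1\subseteq\Delta_k$. A scheme \emph{solves} the problem if the referee can name the set containing $p$ with probability at least $2/3$, for every $p\in\mathcal P_0\cup\mathcal P_1$. The \emph{cost of compression} $N^*(n,k,\eps,\ell)$ is the least $N$ such that every testing problem on $[k]$ solved by an $\eps$-LDP scheme with $n$ users is also solved by an $\ell$-bit $\eps$-LDP scheme with $N$ users.

\subsection{Prior Work}

The compression of~\cite{BS} and its refinements~\cite{BNS,Shah} use public coins. Feldman and Talwar~\cite{FT} avoid them by sending the seed of a pseudorandom generator. Their method is efficient and nearly lossless. In its general form it rests on a cryptographic assumption, and its messages are as long as the seed. For testing, a sampling argument in the style of Newman~\cite{Newman}, with a union bound over all $k^n$ datasets, gives messages of $O(\log n+\log\log k)$ bits. The lower bound of~\cite{AS} shows that a general method for worst-case data must pay order $\log n$ bits when $k\ge n$.

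For i.i.d.\ data, optimal one-bit private-coin schemes are known for distribution estimation~\cite{AS}, identity testing~\cite{ACFST}, sparse distribution estimation~\cite{AKLS} and mean estimation~\cite{CKO}. The last paper also treats large $\eps$. Simple binary hypotheses under both constraints are studied in~\cite{PAJL}. For general decision problems one can restrict to extremal channels~\cite{KOV,NPL}, but these need not have short messages. We know of no earlier general compression to $o(\log n)$ bits with private coins.

\subsection{Our Results and Techniques}

We study the following form of the question of~\cite{AS}.
\begin{center}
\fbox{\parbox{5.6in}{\emph{How many users with $\ell$-bit messages and private coins does it take to replace an arbitrary LDP scheme with $n$ users?}}}
\end{center}

\noindent\textbf{Estimation.} Theorem~\ref{thm:main} replaces any $\eps$-LDP scheme by an $\ell$-bit scheme with
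\[
O\big(n+2^{-\ell}m\log(2+k/m)\big)
\]
users. The new channels do not depend on the task. Every estimator for the old scheme has a counterpart for the new one, whose risk is at most $25$ times larger \emph{at every $p$}. This holds for each loss of negative type, and a variant holds for each monotone loss of a real target. Minimax rates, instance-dependent rates and exponentially small error probabilities all carry over.

Our proof does not simulate the old messages. It exchanges old users for new ones, one at a time, and follows the posterior variance of the target. The value of a message depends on the target only through one covariance vector, whose $\ell_1$ norm is at most the posterior standard deviation. So it is enough to find a short list of binary queries that captures one quadratic form on the $\ell_1$ ball, even after some of the queries have been used up. We obtain this list from Grothendieck's theorem.

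The exchange is an approximate version of two known facts: the less noisy order of channels is characterized by $\chi^2$-divergence~\cite{MP}, and it tensorizes~\cite{PW}. Our query lemma is a version of the Carl--Pajor bound on Gelfand numbers~\cite{CP} with bounded queries and erasures. Its proof uses Maurey's extrapolation~\cite{Maurey}, his empirical method~\cite{Pisier}, and the small-ball method~\cite{Mendelson}. Grothendieck's inequality was used for LDP lower bounds in~\cite{ENU}.

\medskip\noindent\textbf{Testing.} When the channels may depend on the testing problem, Theorem~\ref{thm:free} shows that $O(n+2^{-\ell}m^2)$ users suffice however large the domain is. Theorem~\ref{thm:lower} gives testing problems that match the smaller of our two upper bounds. For $m$ above an absolute constant, we conclude in Corollary~\ref{cor:tight} that
\begin{equation}\label{eq:tight}
N^*(n,k,\eps,\ell)=\Theta\Big(n+\frac{m\Lambda}{2^\ell}\Big),\qquad \Lambda:=\min\{m,\ \log(2+k/m)\}.
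\end{equation}
Table~\ref{tab} shows what this means for constant $\eps$. Public randomness is needed for one-bit compression at constant overhead exactly when $\eps^2\Lambda$ is unbounded. For $\eps>1$, Theorem~\ref{thm:large} shows that about $\eps\log e+\log\log k$ bits suffice for symmetric schemes.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Users needed with one bit & Bits needed with $O(n)$ users\\\hline
Public coins, any $k$~\cite{BS} & $\Theta(n)$ & $1$\\\hline
Private coins, $k\le n$ & $\Theta(n)$ & $1$\\\hline
Private coins, $n<k\le2^n$ & $\Theta(n\log(2k/n))$ & $\log\log(2k/n)\pm O(1)$\\\hline
Private coins, $k>2^n$ & $\Theta(n^2)$ & $\log n\pm O(1)$\\\hline
\end{tabular}
\caption{Worst-case cost of compressing an $n$-user test for $\eps=\Theta(1)$. The last three rows follow from Corollary~\ref{cor:tight}.}\label{tab}
\end{table}

Our results are information-theoretic. We do not claim efficient decoding, and we have not optimized constants. Whether Theorem~\ref{thm:main} extends to all metric losses remains open.

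\paragraph{Organization.} Section~\ref{sec:compare} develops the comparison of schemes, and Section~\ref{sec:main} proves the general compression theorem. Section~\ref{sec:free} removes the dependence on $k$ for testing. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:large} treats large $\eps$.

\section{Comparing Schemes One User at a Time}\label{sec:compare}

A \emph{prior} is a finitely supported distribution on $\Delta_k$. Given a prior and a real function $\psi$ of $p$, let $\mmse(\bW)$ be the expected variance of $\psi$ given the messages of $\bW$. We say that $\bV$ \emph{dominates} $\bW$ if
\[
\mmse(\bV)\le8\mmse(\bW)\qquad\text{for every prior and every }\psi .
\]

\begin{lemma}\label{lem:risk}
Suppose that $\bV$ dominates $\bW$. Fix a model $\mathcal P$, a target $\phi$, and an estimator $\hat\phi$ for $\bW$.
\begin{enumerate}
\item[(a)] For each loss $L$ of negative type, there is an estimator $\tilde\phi$ for $\bV$ such that
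\[\E_pL(\tilde\phi,\phi(p))\le25\,\E_pL(\hat\phi,\phi(p))\quad\text{for all }p\in\mathcal P.\]
\item[(b)] If $\mathcal A=\R$, then for each nondecreasing $w:[0,\infty)\to[0,\infty)$ there is an estimator $\tilde\phi$ for $\bV$ such that
\[\E_p\,w(|\tilde\phi-\phi(p)|/5)\le49\,\E_p\,w(|\hat\phi-\phi(p)|)\quad\text{for all }p\in\mathcal P.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The randomized maps from the messages of $\bV$ to the range of $\hat\phi$ form a compact convex set, and the risk at each $p$ is affine on it. By the minimax theorem on finite subsets of $\mathcal P$, followed by compactness, it suffices to prove each inequality on average over an arbitrary prior on $\mathcal P$, with $\tilde\phi$ depending on the prior. The referee draws $p'$ from the posterior given the messages of $\bV$. She then runs $\bW$ and $\hat\phi$ on fresh samples from $p'$ and outputs the result. The pair $(p',\tilde\phi)$ has the same law as $(p,\hat\phi)$.

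(a) Let $R$ be the average risk of $\hat\phi$. Define $\mmse$ for $\Psi\circ\phi$ by summing over orthonormal coordinates. Then
\[
\E L(\phi(p'),\phi(p))=2\mmse(\bV)\le16\mmse(\bW)\le16R .
\]
By Minkowski's inequality, the average risk of $\tilde\phi$ is at most $(\sqrt R+4\sqrt R)^2=25R$.

(b) Fix $\alpha>0$ and let $\beta=\Pr(|\hat\phi-\phi(p)|>\alpha)$. For $i\in\{0,1,2\}$, let $A_i$ be the union of the \emph{cells} $[0,4\alpha)+(2i+6j)\alpha$, $j\in\mathbb Z$. Each real number misses exactly one $A_i$. Hence two numbers at distance at least $4\alpha$ lie in different cells of a common $A_i$.

Let $\pi_i=\Pr(\phi(p)\in A_i)$, and ignore those $i$ with $\pi_i=0$. Let $\mmse_i$ refer to the prior conditioned on $\phi(p)\in A_i$, with the indicator vector of the cell as target. Points of different cells are more than $2\alpha$ apart, so $\pi_i\mmse_i(\bW)\le2\beta$. Let $q(y)$ be the probability that $\bV$ produces the messages $y$, and let $q_c(y)$ be the probability that it does so and $\phi(p)$ lies in cell $c$. The probability that $\phi(p)$ and $\phi(p')$ lie in different cells of $A_i$ is
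\[
\sum_y\frac{\sum_{c\ne c'}q_c(y)q_{c'}(y)}{q(y)}\le\sum_y\frac{\sum_{c\ne c'}q_c(y)q_{c'}(y)}{\sum_cq_c(y)}=\pi_i\mmse_i(\bV)\le16\beta,
\]
where $0/0=0$. Therefore $\Pr(|\tilde\phi-\phi(p)|>5\alpha)\le48\beta+\beta$. This holds for every $\alpha$ with the same $\tilde\phi$, and integrating over the level sets of $w$ gives the claim.
\end{proof}

Next we compute the value of one message. For $p\in\Delta_k$ and $v\in\R^k$ with $\sum_xv_x=0$, define
\[
Q_W(v,p):=\sum_y\frac{(vW)(y)^2}{(pW)(y)} .
\]
Given a prior, put $\bar p=\E p$ and $v=\E[(\psi-\E\psi)p]$. Then $\sum_xv_x=0$ and $\|v\|_1^2\le\Var\psi$. A message $y$ from $W$ moves the mean of $\psi$ by $(vW)(y)/(\bar pW)(y)$, so the expected variance drops by exactly $Q_W(v,\bar p)$. Messages are independent given $p$. We may therefore apply this to the posterior after any scheme $\bS$, whose two vectors we call $v_\bS$ and $\bar p_\bS$:
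\begin{equation}\label{eq:gain}
\mmse(\bS)-\mmse(\bS,W)=\E\,Q_W(v_\bS,\bar p_\bS),\qquad \E\|v_\bS\|_1^2\le\mmse(\bS).
\end{equation}
In particular, if $Q_W\le Q_V$ everywhere, then replacing $W$ by $V$ in a scheme cannot increase $\mmse$.

We use two constructions. The \emph{erased channel} $W^{(\gamma)}$ runs $W$ with probability $\gamma$ and otherwise outputs $\bot$. It has $Q_{W^{(\gamma)}}=\gamma Q_W$. A \emph{query} is a vector $a\in[-1,1]^k$. For a finitely supported distribution $\nu$ on queries and $0<\theta<1$, the channel $\RR[\nu,\theta]$ on input $x$ draws $a\sim\nu$. It outputs the index of $a$, together with a random sign of mean $\theta a_x$. Direct computation gives
\begin{equation}\label{eq:rr}
Q_{\RR[\nu,\theta]}(v,p)=\E_{a\sim\nu}\frac{\theta^2\ip av^2}{1-\theta^2\ip ap^2}.
\end{equation}
If $\nu$ is uniform on a list of at most $2^{\ell-1}$ queries, then $\RR[\nu,\tau]$ is $\ell$-bit and $\eps$-LDP.

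\begin{lemma}\label{lem:sym}
Let $\bW$ be an $\eps$-LDP scheme with $n$ users. There are a channel $U$ and a finitely supported random query $u$ such that $Q_U(v,p)\le50\eps^2\,\E\ip uv^2$ everywhere. Moreover, for every $\gamma\in(0,1]$, every prior and every $\psi$,
\[
\mmse\big((U^{(\gamma)})^T\big)\le4\mmse(\bW),\qquad\text{where }T=\lceil48n/\gamma\rceil .
\]
\end{lemma}

\begin{proof}
Let $\mu_i=W_i(1,\cdot)$ and $W_i'(x,\cdot)=(4W_i(x,\cdot)-\mu_i)/3$. Privacy gives $W_i'(x,\cdot)\ge\frac{4/e-1}{3}\mu_i\ge\mu_i/7$, so $W_i'$ is a channel. The channel $U$ picks $i$ uniformly and outputs $i$ with a message of $W_i'$. For uniform $i$ and $y\sim\mu_i$, put
\[
u_x=\frac1{2\eps}\Big(\frac{W_i(x,y)}{\mu_i(y)}-1\Big)\in[-1,1].
\]
Since $\sum_xv_x=0$, we have $Q_U\le7\cdot\frac{16}9\cdot4\eps^2\,\E\ip uv^2\le50\eps^2\,\E\ip uv^2$.

Let $f(t)=\mmse(U^t)$, which is nonincreasing. Take a Poisson number of messages from $U$, with mean $n\ln4$. Each index $i$ then appears with probability $3/4$, independently of the others. Keep the first message with index $i$ if there is one, and otherwise draw a message from $\mu_i$. This reproduces $\bW$ exactly. The Poisson number is at most $3n$ with probability at least $1/2$, so $f(3n)\le2\mmse(\bW)$.

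The channel $U$ is a mixture that gives weight $1/7$ to a channel ignoring its input. Revealing the mixture component can only lower $\mmse$, so $f(t+1)\ge f(t)/7$. By the Chernoff bound, fewer than $3n$ of the $T$ messages escape erasure with probability at most $e^{-6n}\le7^{-3n}$. Hence the erased scheme has $\mmse$ at most $f(3n)+7^{-3n}f(0)\le2f(3n)$.
\end{proof}

\section{Private-coin Compression of Any LDP Scheme}\label{sec:main}

Recall Grothendieck's theorem, in the form given by Pietsch domination~\cite[Theorems 1.13 and 2.12]{DJT}. For any vectors $w_1,\dots,w_k$ in the unit ball of a real Hilbert space, there is a distribution $\nu$ on $\{\pm1\}^k$ such that
\begin{equation}\label{eq:groth}
\Big\|\sum_xv_xw_x\Big\|\le2\,\E_{a\sim\nu}|\ip av|\qquad\text{for all }v\in\R^k .
\end{equation}
Here $2$ is an upper bound on Grothendieck's constant. The next lemma supplies the queries for our scheme.

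\begin{lemma}\label{lem:queries}
Let $u$ be a random query. Let $t$ and $M$ be positive integers with $M>288\,t\ln(e(1+2k/t))$. There are $a_1,\dots,a_M\in\{\pm1\}^k$ such that, for every $v\in\R^k$ and every $J\subseteq[M]$ that omits at most $M/144$ indices,
\[
\E\ip uv^2\le72^2\Big(\frac1M\sum_{j\in J}\ip{a_j}v^2+\frac{\|v\|_1^2}t\Big).
\]
\end{lemma}

\begin{proof}
Write $|v|^2=\E\ip uv^2$ and $|v|_J^2=\frac1M\sum_{j\in J}\ip{a_j}v^2$. For a distribution $\nu$ on $\{\pm1\}^k$, let $\Gamma(\nu)$ be the set of distributions $\nu'$ on $\{\pm1\}^k$ such that
\[
\big(|v|^2+\E_\nu\ip av^2\big)^{1/2}\le3\,\E_{\nu'}|\ip av|\qquad\text{for all }v.
\]
The left side is a Hilbertian seminorm that is at most $\sqrt2$ on each basis vector $e_x$. So $\Gamma(\nu)$ is nonempty by~\eqref{eq:groth}. It is convex, and $\Gamma$ has a closed graph. Kakutani's fixed point theorem gives a $\nu$ with $\nu\in\Gamma(\nu)$. For $a\sim\nu$, the variable $Z=|\ip av|$ satisfies $\E Z\ge|v|/3$ and $(\E Z)^2\ge\E Z^2/9$. By the Paley--Zygmund inequality,
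\[
\Pr\big(|\ip av|\ge|v|/6\big)\ge1/36\qquad\text{for all }v .
\]

Draw $a_1,\dots,a_M$ independently from $\nu$. Let $\mathcal N$ be the set of averages of $t$ vectors from $\{\pm e_x\}$, with repetition allowed. Then $|\mathcal N|\le\binom{2k+t}t\le(e(1+2k/t))^t$. For fixed $w$, at least $M/72$ indices satisfy $|\ip{a_j}w|\ge|w|/6$, except with probability $e^{-M/288}$. Fix an outcome in which this holds for all $w\in\mathcal N$. Any admissible $J$ retains at least $M/144$ of these indices, so $|w|^2\le72^2|w|_J^2$ on $\mathcal N$.

Finally, let $\|v\|_1=1$. Let $w\in\mathcal N$ be the average of $t$ independent vectors, each equal to $\operatorname{sign}(v_x)e_x$ with probability $|v_x|$. Then $\E w=v$ and $\Var\ip{a_j}w\le1/t$. Hence
\[
|v|^2\le\E|w|^2\le72^2\,\E|w|_J^2\le72^2\big(|v|_J^2+1/t\big).\qedhere
\]
\end{proof}

We can now describe the compressed scheme $\bV$.
\begin{enumerate}
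\item Apply Lemma~\ref{lem:sym} to $\bW$ with $\gamma=1/(450\cdot72^2)$ to obtain $U$, $u$ and $T$. Set $t=\lceil T\eps^2\rceil$.
\item Let $N$ be the least integer such that $N\ge144T$ and $M=2^{\ell-1}N$ satisfies the hypothesis of Lemma~\ref{lem:queries}. Split the queries of that lemma into $N$ blocks of size $2^{\ell-1}$.
\item User $j$ uses the channel $V_j=\RR[\nu_j,\tau]$, where $\nu_j$ is uniform on block $j$.
\end{enumerate}
For $\ell=1$, each user applies randomized response to the indicator of one fixed set. This is the format of the scheme in~\cite{AS}, with the sets chosen according to $\bW$.

\begin{theorem}\label{thm:main}
Let $\eps\le1$ and $m=n\eps^2\ge1$, and let $\bW$ be any private-coin $\eps$-LDP scheme with $n$ users. The scheme $\bV$ is private-coin, $\eps$-LDP and $\ell$-bit, and it has
\[
N=O\Big(n+\frac{m\log(2+k/m)}{2^\ell}\Big)
\]
users. It dominates $\bW$. Hence the risk bounds of Lemma~\ref{lem:risk} hold for every model, every target and every estimator for $\bW$.
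\end{theorem}

\begin{proof}
The bound on $N$ follows from $T=\Theta(n)$ and $t=\Theta(m)$. It remains to prove domination.

Let $S\subseteq[N]$ have $|S|\le T$, and let $J$ index the queries of the users outside $S$. Then $J$ omits at most $M/144$ indices. By Lemmas~\ref{lem:sym} and~\ref{lem:queries}, and then by~\eqref{eq:rr} and $\tau\ge\eps/3$,
\begin{equation}\label{eq:exchange}
\gamma Q_U(v,p)\le\frac{\eps^2}9\Big(|v|_J^2+\frac{\|v\|_1^2}t\Big)\le\frac1N\sum_{j\notin S}Q_{V_j}(v,p)+\frac{\|v\|_1^2}{9T}.
\end{equation}

Fix a prior and $\psi$. Let $F(S,r)$ be the $\mmse$ of the new users in $S$ together with $r$ users of $U^{(\gamma)}$. For $r\ge1$, evaluate~\eqref{eq:exchange} at the posterior given $S$ and $r-1$ users of $U^{(\gamma)}$, and take expectations. By~\eqref{eq:gain},
\[
F(S,r-1)-F(S,r)\le\max_{j\notin S}\big[F(S,r-1)-F(S\cup\{j\},r-1)\big]+\frac{F(S,r-1)}{9T}.
\]
Each message is erased with probability $1-\gamma\ge1/2$, so $F(S,r-1)\le2F(S,r)$. Thus some $j\notin S$ satisfies
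\[
F(S\cup\{j\},r-1)\le\Big(1+\frac2{9T}\Big)F(S,r).
\]
Start from $(\emptyset,T)$ and make $T$ such exchanges. For the final set $S$ we obtain
\[
\mmse(\bV)\le F(S,0)\le e^{2/9}F(\emptyset,T)\le8\mmse(\bW).
\]
The set $S$ depends on the prior and on $\psi$, but the scheme $\bV$ does not.
\end{proof}

Since $m\log(2+k/m)=O(\min\{n+k,\ m\log k\})$, we have the following.

\begin{corollary}\label{cor:onebit}
Every $\eps$-LDP scheme with $n$ users is dominated by an $\eps$-LDP scheme with $O(n)$ users and $\log\log k+O(1)$ bits per user. One bit suffices if $k=O(n)$, or if $\eps^2\log k=O(1)$.
\end{corollary}

Applied to schemes with long messages, this recovers the one-bit rates of~\cite{AS} for distribution estimation and of~\cite{ACFST} for identity testing. Lemma~\ref{lem:risk}(b) can also be applied to each coordinate of a vector target. It then transfers $\ell_q^q$ risks for every $q\ge1$, with a factor $49\cdot5^q$, as well as $\ell_\infty$ guarantees obtained by a union bound over coordinates.

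\section{Testing Can Be Compressed Independently of the Domain Size}\label{sec:free}

When $k$ is huge, no short list of queries serves all tasks, so we fit the queries to the test. We give each user $O(m)$ random queries. The referee reads each reply as an answer to one of these, while the user actually answers a corrected query. The corrections are found by duality, separately for each symbol, so there is no union bound over the domain. A related correction appears in the bipartite dimension reduction of Alon and Klartag~\cite{AK}.

\begin{lemma}\label{lem:correct}
Let $\mu$ be a distribution on a finite set $\mathcal Z$ of queries. Suppose that $r$ users of $\RR[\mu,1/4]$ admit a test with error at most $\delta$ for some testing problem. For every integer $B\ge r$ there are $\nu_1,\dots,\nu_r$, each uniform on a list of $B$ queries, such that the scheme $(\RR[\nu_i,1/2])_{i\le r}$ admits a test with error at most $\delta+26\sqrt{r/B}$.
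\end{lemma}

\begin{proof}
We write $\mu g$ for the integral of $g$ against $\mu$. Let $\mathcal Y=\mathcal Z\times\{\pm1\}$. For a measure on $\mathcal Z$, a bar denotes its product with a uniform sign.

\emph{Smoothing the test.} Let $F_0:\mathcal Y^r\to[0,1]$ be the acceptance probability of the given test. Obtain $\tilde y$ from $y\in\mathcal Y^r$ by resampling each coordinate from $\bar\mu$ with probability $1/2$, independently. Put $F(y)=\E F_0(\tilde y)$. Resampling turns $\RR[\mu,1/2]$ into $\RR[\mu,1/4]$, so $F$ has error at most $\delta$ on $r$ messages of $\RR[\mu,1/2]$. Define functions $\alpha_i^y,\beta_i^y:\mathcal Z\to[-1,1]$ by
\[
h_i^y(z,b):=F(y_{-i},(z,b))-\bar\mu F(y_{-i},\cdot)=\alpha_i^y(z)+b\,\beta_i^y(z).
\]
Then $\mu\alpha_i^y=0$. For fixed $y$, let $g_i(\cdot)=\E[F_0(\tilde y)\mid\tilde y_i=\cdot\,]$, so that $h_i^y=(g_i-\bar\mu g_i)/2$. The coordinates $\tilde y_i$ are independent, and each has law at least $\bar\mu/2$. Hence
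\begin{equation}\label{eq:bessel}
\sum_i\mu\big[(\alpha_i^y)^2+(\beta_i^y)^2\big]=\frac14\sum_i\Var_{\bar\mu}g_i\le\frac12\sum_i\Var g_i(\tilde y_i)\le\frac12\Var F_0(\tilde y)\le1 .
\end{equation}

\emph{Correcting the queries.} Draw $z_{ij}\sim\mu$ independently for $i\in[r]$ and $j\in[B]$. Let $\mu_i$ be the empirical measure of $z_{i1},\dots,z_{iB}$. User $i$ will hold queries $a_{i1},\dots,a_{iB}$, to be chosen below. The referee reads her message $(j,b)$ as $(z_{ij},b)$ and applies $F$.

Let each $y_i$ independently be a new message, read in this way, with probability $\lambda$. Otherwise let it be a message of $\RR[\mu,1/2]$. Differentiating the product measure gives $\frac d{d\lambda}\E F(y)=\sum_xp_x\,\E\,d_x(y)$, where
\[
d_x(y)=\sum_i\Big[\mu_i\alpha_i^y+\frac1{2B}\sum_j(a_{ij})_x\,\beta_i^y(z_{ij})-\frac12\E_{z\sim\mu}\,z_x\beta_i^y(z)\Big].
\]
Let $\mathcal C$ be the set of signed measures $\omega$ on $\mathcal Y^r$ with $\|\omega\|_1\le1$ and $|\omega|\le3^r\prod_i\frac{\bar\mu+\bar\mu_i}2$. It is convex, compact and symmetric, and it contains the law of $y$ for every $p$ and $\lambda$. Put $\alpha_i^\omega=\int\alpha_i^y\,d\omega(y)$, and define $\beta_i^\omega$ likewise. For each $x$, the minimax theorem over $((a_{ij})_x)_{i,j}\in[-1,1]^{rB}$ gives
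\[
\min_{a}\max_{\omega\in\mathcal C}\omega d_x=\max_{\omega\in\mathcal C}\min_a\omega d_x\le\max_{\omega\in\mathcal C}\sum_i(\mu_i-\mu)\Big(\alpha_i^\omega-\frac12|\beta_i^\omega|\Big)=:\kappa .
\]
Choose a minimizer for every $x$. This defines the queries, and the derivative is then at most $\kappa$ in absolute value. The new test has error at most $\delta+\kappa$. It remains to show that $\E\kappa\le26\sqrt{r/B}$.

\emph{Bounding $\kappa$.} Take an independent copy $(z_{ij}')$ with empirical measures $\mu_i'$, and put $\rho=\prod_i\frac{\bar\mu+\bar\mu_i+\bar\mu_i'}3$. The set $\mathcal C^*=\{\omega:\|\omega\|_1\le1,\ |\omega|\le5^r\rho\}$ contains $\mathcal C$. By Jensen's inequality,
\[
\E\kappa\le\E\max_{\omega\in\mathcal C^*}\sum_i(\mu_i-\mu_i')\Big(\alpha_i^\omega-\frac12|\beta_i^\omega|\Big).
\]
Swapping any $z_{ij}$ with $z_{ij}'$ leaves $\mathcal C^*$ unchanged, so we may symmetrize with independent signs $\sigma_{ij}$. The contraction principle then removes the absolute values. We get $\E\kappa\le2R_\alpha+R_\beta$, where
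\[
R_\alpha=\E\max_{\omega\in\mathcal C^*}\omega G,\qquad G(y)=\frac1B\sum_{i,j}\sigma_{ij}\alpha_i^y(z_{ij}),
\]
and $R_\beta$ is defined in the same way. Put $H(y)=\frac1B\sum_{i,j}\alpha_i^y(z_{ij})^2$. The inequalities of H\"older and Khintchine give
\[
R_\alpha\le\big(5^r\,\E\,\rho G^{2r}\big)^{1/(2r)}\le\sqrt{10r/B}\;\big(\E\,\rho H^r\big)^{1/(2r)} .
\]
A draw $y\sim\rho$ copies at most $r$ of the $z_{ij}$, at positions chosen independently of their values. Condition on these positions and on $y$. The copied points contribute at most $r/B\le1$ to $H(y)$. The other points are still independent with law $\mu$. By~\eqref{eq:bessel}, their contribution $H'$ is a sum of independent terms in $[0,1/B]$ with total mean at most $1$. Hence
\[
\E H^r\le\E(1+H')^r\le\E e^{rH'}\le e^{2r}.
\]
So $R_\alpha\le e\sqrt{10r/B}$, and the same bound holds for $R_\beta$. Finally, $3e\sqrt{10}<26$.
\end{proof}

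\begin{theorem}\label{thm:free}
Let $\eps\le1$ and $m=n\eps^2\ge1$. Then $N^*(n,k,\eps,\ell)=O(n+m^2/2^\ell)$ for every $k$.
\end{theorem}

\begin{proof}
Repeating the given scheme a constant number of times, we may assume that it has error at most $10^{-4}$. Apply Lemma~\ref{lem:sym} with $\gamma=1/800$, and let $\mu$ be the law of $u$. By~\eqref{eq:rr}, the channel $V=\RR[\mu,1/4]^{(\eps^2)}$ has $Q_V\ge\gamma Q_U$. Hence $\mmse(V^T)\le4\mmse(\bW)$. With probability at least $1/2$, at most $r=\lceil2T\eps^2\rceil=O(m)$ messages of $V^T$ escape erasure. So $\RR[\mu,1/4]^r$ dominates $\bW$, and it admits a test with error at most $1/400$. Lemma~\ref{lem:correct}, with $B=O(m)$ a sufficiently large power of two, gives a scheme $(\RR[\nu_i,1/2])_{i\le r}$ with error at most $1/200$.

We now replace user $i$ by a team. Split her $B$ queries into $G=\max\{1,B/2^{\ell-1}\}$ equal blocks. Give each block to $\lceil1/(G\tau^2)\rceil$ users, who apply $\RR[\cdot,\tau]$ with a uniform query from the block. The size $g$ of the team satisfies $\tau^{-2}\le g\le G+\tau^{-2}$.

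Fix a prior and $\psi$, with vectors $v$ and $\bar p$, and let $\sigma^2=\E_{a\sim\nu_i}\ip av^2$. By~\eqref{eq:rr}, user $i$ lowers the expected variance by at most $\sigma^2/3$. We may assume $\sigma>0$. Let $Z$ be the sum of $b\ip av$ over the messages $(a,b)$ of the team. Then $\E[Z\mid p]=g\tau\,\E_{a\sim\nu_i}\ip av\ip ap$, which is at most $g\tau\sigma$ in absolute value. Hence $\Cov(\psi,Z)=g\tau\sigma^2$ and $\Var Z\le g\sigma^2+g^2\tau^2\sigma^2$. The team lowers the expected variance by at least
\[
\frac{\Cov(\psi,Z)^2}{\Var Z}\ge\frac{g\tau^2}{1+g\tau^2}\,\sigma^2\ge\frac{\sigma^2}2 .
\]
This applies to every posterior, so replacing the users by teams one at a time never increases $\mmse$. By Lemma~\ref{lem:risk}, the final scheme has error at most $25/200$. It is $\ell$-bit and $\eps$-LDP, and it has $rg=O(n+m^2/2^\ell)$ users.
\end{proof}

\section{Communication Lower Bounds for Testing}\label{sec:lower}

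In our hard problem, two frequent symbols name a set, and the referee must decide whether that set is heavy. The users cannot know which set will be named. As in~\cite{AS}, we hide the answer in the kernel of the channels. To defeat all kernels with few sets we use a counting argument, in the spirit of Larsen and Nelson~\cite{LN}.

\begin{lemma}\label{lem:sets}
Let $K\ge9$, $1\le s\le K$ and $D\ge1$ be integers with $24^D\le\binom Ks$. There are sets $S_{ij}\subseteq[K]$ of size $s$, indexed by $i,j\in[K]$, with the following property. For every subspace $E\subseteq\R^K$ of dimension at most $D$, some indicator $\mathbf 1_{S_{ij}}$ has $\ell_\infty$ distance more than $1/3$ from $E$.
\end{lemma}

\begin{proof}
Note that $D\le K$, and that we may assume $\dim E=D$. By Auerbach's lemma, $E$ has a basis in $[-1,1]^K$ in which every $g\in E$ has coefficients bounded by $\|g\|_\infty$. Round the entries of this basis to the nearest multiples of $1/(16D)$. An indicator within $1/3$ of $E$ is then within $\frac13+\frac43\cdot\frac1{32}=\frac38$ of the span of the rounded basis. There are at most $(32K+1)^{KD}<2^{K^2D}$ rounded bases.

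Points within $3/8$ of distinct indicators are at least $1/4$ apart and have norm at most $11/8$. By comparing volumes, each span is within $3/8$ of at most $12^D$ indicators. So fewer than $2^{K^2D}\,12^{K^2D}\le\binom Ks^{K^2}$ families $(S_{ij})$ lack the property, and some family has it.
\end{proof}

\begin{theorem}\label{thm:lower}
For all integers $K\ge9$ and $1\le s\le K$, there is a testing problem on $3K$ symbols with the following properties.
\begin{enumerate}
\item[(i)] For every $\eps>0$, a symmetric $\eps$-LDP scheme solves it with $O((se^{-\eps}+\log K)/\tau^2)$ users.
\item[(ii)] Every private-coin $\ell$-bit scheme with $N$ users that solves it, even without privacy, has $N2^\ell\ge\frac s5\log\frac Ks$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the sets of Lemma~\ref{lem:sets} for $D=\lfloor\log_{24}\binom Ks\rfloor$, or arbitrary sets of size $s$ if $D=0$. The domain consists of three copies of $[K]$. Consider distributions $p=\frac14\delta_i+\frac14\delta_j+\frac12q$, where $i$ is in the first copy, $j$ is in the second, and $q$ is a distribution on the third. Put $p$ in $\mathcal P_0$ if $q(S_{ij})\le1/3$, and in $\mathcal P_1$ if $q(S_{ij})\ge2/3$.

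(i) We use the unary encoding of~\cite{WBLJ}. On input $X$, a user sends independent bits $Y_x$, one for each symbol. The bit $Y_X$ has mean $1/2$, and the others have mean $b=1/(e^\eps+1)$. This channel is $\eps$-LDP. Let $\bar Y_x$ be the average over $n$ users. Then $\hat p_x=\frac2\tau(\bar Y_x-b)$ is unbiased. By Hoeffding's inequality, the largest estimates in the first two copies identify $i$ and $j$, except with probability $4Ke^{-n\tau^2/128}$. Also $\Var\hat p(S_{ij})\le4(se^{-\eps}+1)/(n\tau^2)$, while $p(S_{ij})$ is either at most $1/6$ or at least $1/3$. By Chebyshev's inequality, comparing the estimate with $1/4$ solves the problem for the stated number of users.

(ii) Suppose that $1\le N2^\ell\le D$. Let $E$ be the span of all columns of all the channels, restricted to the third copy. It has dimension at most $D$ and contains the all-ones vector. By Lemma~\ref{lem:sets} and duality, there are $i,j$ and $v\perp E$ with $\|v\|_1=1$ and $v(S_{ij})>1/3$. Since $\sum_xv_x=0$, we can write $v=(q-q')/2$ for distributions $q$ and $q'$. Then $q(S_{ij})-q'(S_{ij})>2/3$, so $q$ gives a member of $\mathcal P_1$ and $q'$ gives a member of $\mathcal P_0$. Because $v\perp E$, every message has the same law under both, and the scheme fails. Therefore $N2^\ell>\log_{24}\binom Ks\ge\frac s5\log\frac Ks$.
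\end{proof}

\begin{corollary}\label{cor:tight}
There is a constant $m_0$ such that~\eqref{eq:tight} holds for all $\eps\le1$, $n\ge m_0/\eps^2$, $k\ge2$ and $\ell\ge1$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:main} and~\ref{thm:free} give the upper bound. For the former, we first reduce the error to $1/75$ by repetition.

For the lower bound, first consider the two distributions $(\frac12\pm\alpha,\frac12\mp\alpha)$ with $\alpha=C/\sqrt m$, where $C$ is a large constant. Randomized response distinguishes them with $n$ users. Under any $\eps$-LDP channel, the two message laws have $\chi^2$-divergence at most $16\alpha^2\eps^2$. Additivity of relative entropy and Pinsker's inequality give $N^*=\Omega(1/(\alpha^2\eps^2))=\Omega(n)$. This settles the case $k\le100m$, in which $m\Lambda=O(n)$.

If $k>100m$, take $s=\lfloor cm\rfloor$ and $K=\min\{\lfloor k/3\rfloor,2^s\}$ for a small constant $c$. Since $\log K\le s$, the problem of Theorem~\ref{thm:lower} is solvable with $n$ users. Also $\log(K/s)=\Omega(\Lambda)$, so $N^*=\Omega(m\Lambda/2^\ell)$.
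\end{proof}

\section{Compression in the Low Privacy Regime}\label{sec:large}

For large $\eps$, the denominator of $Q_W$ can no longer be ignored. We therefore sample columns of the channel itself, at the price of logarithmic factors. The level set argument below follows the approach of Haviv and Regev~\cite{HR} to restricted isometries. For $f\in(0,1]^k$, write $D_f(v,p)=\ip fv^2/\ip fp$.

\begin{lemma}\label{lem:sample}
There is a constant $C_0\ge1$ such that the following holds. Let $f_1,\dots,f_M$ be independent copies of a random $f\in(0,1]^k$, where $0<\delta\le1/2$ and $M\ge C_0\delta^{-2}\log k\,\log^2(1/\delta)$. With probability at least $2/3$, for all $p\in\Delta_k$ and all $v$ with $\sum_xv_x=0$ and $|v_x|\le p_x$,
\[
\E D_f(v,p)\le C_0\Big(\frac1M\sum_jD_{f_j}(v,p)+\delta^2\Big).
\]
\end{lemma}

\begin{proof}
The vectors $p_\pm=p\pm v$ are distributions. Put $\xi(f)=|\sqrt{\ip f{p_+}}-\sqrt{\ip f{p_-}}|\in[0,1]$, so that $\xi^2/2\le D_f\le\xi^2$. Let $P$ be the law of $f$, and let $P_M$ be the empirical law.

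For each power of two $t\in[\delta/2,1]$, let $s=\lceil64t^{-2}\ln(4/\delta^2)\rceil$. Define $\hat\xi$ as $\xi$, with $p_\pm$ replaced by empirical distributions of $s$ draws. Binary relative entropy satisfies $\mathrm{kl}(a\|b)\ge(\sqrt a-\sqrt b)^2$. So for fixed $f$, the Chernoff--Hoeffding bound gives $|\hat\xi(f)-\xi(f)|\le t/4$, except with probability $\delta^2$.

For any fixed event $A$, we have $P(A)\le2P_M(A)+2x/M$ except with probability $e^{-x}$. There are at most $k^{2s}$ possible functions $\hat\xi$ at level $t$. Take $x=3s\ln k$, and apply a union bound to the events $\{\hat\xi\ge3t/4\}$ at all levels. It fails with probability at most $\sum_tk^{-s}\le1/3$. Otherwise, averaging over $\hat\xi$ gives, for all $p$, $v$ and $t$,
\[
P(\xi\ge t)\le2P_M(\xi\ge t/2)+3\delta^2+\frac{6s\ln k}M .
\]
The lemma follows from $P\xi^2\le\delta^2+4\sum_tt^2P(\xi\ge t)$ and $\sum_tt^2\mathbf 1\{\xi\ge t/2\}\le6\xi^2$.
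\end{proof}

\begin{theorem}\label{thm:large}
Let $\eps\ge1$. Every testing problem solved by a symmetric $\eps$-LDP scheme with $n$ users is solved by an $\ell$-bit private-coin $\eps$-LDP scheme with
\[
O(n)+\widetilde O\Big(\frac{ne^\eps\log k}{2^\ell}\Big)
\]
users, where $\widetilde O$ hides a fixed power of $\log(ne^\eps\log k)$. If $C\log k\le n\le e^{-\eps}\sqrt k$ for a large constant $C$, then some such problem requires $\Omega(ne^\eps\log k/2^\ell)$ users.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower} with $K=\lfloor k/3\rfloor$ and $s=\lfloor cne^\eps\rfloor$, for a small constant $c$.

For the upper bound, we may assume by repetition that the scheme $W^n$ has error at most $\eta=1/21$. Put $w(y)=\max_xW(x,y)$ and $Z=\sum_yw(y)\in[1,e^\eps]$. Let $f$ equal $W(\cdot,y)/w(y)$ with probability $w(y)/Z$. Then $f\in[e^{-\eps},1]^k$, $\E f(x)=1/Z$ for each $x$, and $Q_W=Z\,\E D_f$.

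Let $B=2^\ell-1$, and let $\delta^2=c/(nZ)$ for a small constant $c$. Let $G$ be the least integer for which $M=GB$ satisfies the hypothesis of Lemma~\ref{lem:sample}. Draw $G$ blocks of $B$ copies of $f$. Since $\E e^{f(x)}\le e^{2/Z}$, with probability at least $2/3$ every block has
\[
\sum_{j\in\text{block}}f_j(x)\le H:=2B/Z+\ln(3kG)\qquad\text{for all }x.
\]
Fix an outcome satisfying both this and Lemma~\ref{lem:sample}. The channel $V_g$ outputs each index $j$ of block $g$ with probability $f_j(x)/(2H)$, and otherwise outputs $\bot$. It is $\ell$-bit. It is also $\eps$-LDP, because the probability of $\bot$ lies in $[1/2,1]$.

Let $V$ pick $g$ uniformly, and output $g$ with a message of $V_g$. With $\gamma=B/(2C_0HZ)\le1$, we have
\[
Q_V\ge\frac B{2H}\cdot\frac1M\sum_jD_{f_j}\ge\gamma Q_W-\gamma C_0Z\delta^2\qquad\text{whenever }|v_x|\le p_x\text{ for all }x .
\]
Let $\psi\in\{0,1\}$ be the correct answer. Then $|v_x|\le\bar p_x$ under every posterior. Take $T=\lceil C'n/\gamma\rceil$, with $C'$ so large that at least $n$ of $T$ messages of $W^{(\gamma)}$ escape erasure with probability at least $1-\eta$. Replace these $T$ users by users of $V$, one at a time. By~\eqref{eq:gain}, for every prior on $\mathcal P_0\cup\mathcal P_1$,
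\[
\mmse(V^T)\le2\eta+T\gamma C_0Z\delta^2\le3\eta,
\]
provided that $c$ is small enough. The Bayes error is at most $2\mmse$. By the minimax argument of Lemma~\ref{lem:risk}, $V^T$ admits a test with error at most $6\eta$.

Finally, assign each channel $V_g$ to $\lceil2T/G+\ln(G/\eta)\rceil$ users. The referee draws the $T$ labels $g$ herself, and for each draw she reads an unused message from the corresponding channel. She runs out with probability at most $\eta$, so the total error is at most $7\eta=1/3$. The number of users is $O(T+G\log(2G))$. Here $T=O(n+nZ\ln(3kG)/B)$ and $G=\lceil O(nZ\log k\,\log^2(2nZ))/B\rceil$, which gives the stated bound.
\end{proof}

A scheme that is not symmetric can be simulated with high probability by $O(n\log(2n))$ symmetric users, each of whom picks a channel at random and reports its index. Theorem~\ref{thm:large} therefore covers all private-coin schemes, with one more logarithmic factor in both terms.

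\end{document}
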